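# A short proof of asymptotic normality for a censored quantile regression estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof that the censored quantile regression estimator of Leng and Tong is asymptotically normal. An exact martingale identity linearizes the estimating function at each parameter value, and a monotonicity argument makes the linearization uniform. No entropy bound, U-statistic or almost sure representation of the local Kaplan–Meier estimator is needed. The proof allows bandwidths of order $n^{-v}$ with $1/4<v<1/2$, in place of $1/4<v<1/3$. It also gives the limiting covariance in closed form and corrects the published expression.

**Keywords:** censored quantile regression; counting process martingale; local Kaplan–Meier estimate; monotonicity

## 1. Introduction

Quantile regression (Koenker and Bassett [11]) is well suited to survival data, because a quantile can often be identified even when censoring hides the upper tail. Let $T>0$ be a survival time, $C>0$ a censoring time and $X$ a scalar covariate, and put $Z=(1,X)'$. We observe $n$ independent copies $(Y_i,\delta_i,X_i)$ of $Y=\min(T,C)$, $\delta=I(T\le C)$ and $X$. For one fixed $\tau\in(0,1)$, the $\tau$th conditional quantile of $T$ is assumed to be
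$$Q_T(\tau|Z)=Z'\beta_0. \tag{1}$$

Ying, Jung and Wei [19] estimated $\beta_0$ by inverse weighting, with censoring independent of the covariates. Portnoy [16] and Peng and Huang [15] allowed covariate-dependent censoring, but assumed linearity at all lower quantiles as well. Wang and Wang [18] avoided that assumption by using Beran's [2] local Kaplan–Meier estimator. Leng and Tong [12] (LT) inserted Beran's estimator of the censoring distribution into the equation of [19]. Their main result, stated for a single covariate, is the asymptotic normality of the solution.

LT's proof has three ingredients: the theorem of Chen, Linton and Van Keilegom [4] on non-smooth semiparametric equations, an entropy bound for a class of survival functions, and the uniform rate and almost sure representation of González-Manteiga and Cadarso-Suárez [8]. Lopez [13] and De Backer, El Ghouch and Van Keilegom [5] also use empirical process methods for related problems. The closest alternative is due to Ausset, Clémençon and Portier [1]. They linearize inverse-weighted averages by means of U-processes and obtain a remainder of the same order as ours, up to a logarithm.

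We replace these tools by two observations. First, after rescaling, each summand of the estimating function solves an exact linear equation driven by counting process martingales. When the equations are added, the censoring martingales nearly cancel, so consistency of their integrands is enough to dispose of them. Second, the estimating function is a difference of two monotone functions. Its expansion therefore needs to be proved only at individual parameter values.

The devices behind these observations are classical. The martingale equation for a Kaplan–Meier ratio is Gill's [7], and McKeague and Utikal [14] used martingales with kernel weights. The effect of estimating censoring weights is known from Robins and Rotnitzky [17]. Deriving uniformity from monotonicity goes back to Jurečková [10] and Bickel [3], and the geometric grid to Huber [9]. Our contribution is to combine them for this estimator.

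Section 2 defines the estimator. Section 3 states the theorems and compares them with LT's, whose covariance formula has to be corrected. Section 4 concludes, and the Appendix contains the proofs.

## 2. Censored quantile regression

Let $S_0(t|x)=1-F_0(t|x)$ and $G_0(t|x)$ be the conditional survival functions of $T$ and $C$, with densities $f_0$ and $g_0$. Put $H_0=S_0G_0$, and let $\alpha=f_0/S_0$ and $\lambda=g_0/G_0$ be the hazards. A subscript $i$ denotes evaluation at $x=X_i$; for example, $H_i(t)=H_0(t|X_i)$.

For a kernel $K$ and a bandwidth $h=h_n$, write
$$K_{ij}=\frac1{nh}K\Big(\frac{X_i-X_j}{h}\Big),\qquad I_j(s)=I(Y_j\ge s),\qquad R_i(s)=\sum_jK_{ij}I_j(s).$$
The local Kaplan–Meier estimate of $G_i$ is
$$\hat G_i(t)=\prod_{j:\,Y_j\le t,\ \delta_j=0}\Big\{1-\frac{K_{ij}}{R_i(Y_j)}\Big\}.$$
The estimator $\hat\beta_n$ is an approximate root, in a parameter set $\mathcal B$, of
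$$M_n(\beta)=\frac1n\sum_{i=1}^nZ_i\Big\{\frac{I(Y_i\ge Z_i'\beta)}{\hat G_i(Z_i'\beta)}-(1-\tau)\Big\}. \tag{2}$$
Ratios with zero denominator are set to zero. The population version of (2) is $\mu(\beta)=E[Z\{\tau-F_0(Z'\beta|X)\}]$, which vanishes at $\beta_0$.

Define $N_j^T(t)=I(Y_j\le t,\delta_j=1)$, $N_j^C(t)=I(Y_j\le t,\delta_j=0)$ and
$$dW_j^T=dN_j^T-I_j\alpha_j\,ds,\qquad dW_j^C=dN_j^C-I_j\lambda_j\,ds.$$
Take the filtration generated by these counting processes, with all covariates known at time zero. We use the following textbook fact (Fleming and Harrington [6], Chapters 1–2). If $T$ and $C$ are conditionally independent, then on a finite interval where the hazards exist and are bounded, the $W_j^T$ and $W_j^C$ are orthogonal square-integrable martingales. For bounded predictable $a_j$,
$$E\Big(\sum_j\int a_j\,dW_j^C\Big)^2=\sum_j\int E(a_j^2I_j\lambda_j)\,ds, \tag{3}$$
and likewise for $W_j^T$ with $\alpha_j$. Apart from this fact, the proofs quote only Bernstein's inequality and the classical central limit theorem.

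## 3. Asymptotic theory

We number the conditions as LT do, and write $z=(1,x)'$.

**C1.** Given $X$, the times $T$ and $C$ are independent.

**C2.** The set $\mathcal B$ is bounded and has $\beta_0$ as an interior point. The support of $X$ is a compact interval $\mathcal X$, on which $X$ has a density $f_X$ that is of bounded variation and bounded away from zero.

**C3.** For some finite $\mathcal T$, we have $z'\beta<\mathcal T$ for all $x\in\mathcal X$ and $\beta\in\mathcal B$, and $\inf_{x\in\mathcal X}P(Y\ge\mathcal T|X=x)>0$.

**C4.** On $[0,\mathcal T)\times\mathcal X$, the densities $f_0$ and $g_0$ exist and are bounded, as are their second partial derivatives in $x$ (and hence their first).

**C5.** $h\to0$ and $nh^2\to\infty$.

**C6.** $K$ is a bounded, compactly supported probability density with mean zero.

**C7.** The matrix $\Gamma_1=E\{ZZ'f_0(Z'\beta_0|X)\}$ is positive definite, and $\mu$ has derivative $-\Gamma_1$ at $\beta_0$.

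Three requirements that LT use without listing them are made explicit here.

- *The covariate density.* It appears in LT's covariance. Their uniform rate for $\hat G$ relies on its being bounded away from zero, and their Taylor expansion on its smoothness. C2 asks only for bounded variation, so jumps are allowed.
- *The bandwidth.* LT write $h=O(n^{-v})$, but their Lemma A.1 treats this as an exact order. For $h\asymp n^{-v}$, C5 is their condition $0<v<1/2$.
- *The derivative of $\mu$.* Both of their proofs take this derivative. It exists and equals $-\Gamma_1$ if $f_0(\cdot|x)$ is continuous at $z'\beta_0$ for almost every $x$.

We do not need their Lipschitz condition on $K$ or the convexity of $\mathcal B$.

**Theorem 1 (Consistency).** *Assume C1–C7. Then $M_n(\beta_0)=o_p(1)$, and every $\hat\beta_n\in\mathcal B$ with $M_n(\hat\beta_n)=o_p(1)$ converges to $\beta_0$ in probability.*

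**Theorem 2 (Asymptotic normality).** *Assume C1–C7 and $nh^4\to0$. Then $\inf_{\mathcal B}\|M_n\|=o_p(n^{-1/2})$, and every $\hat\beta_n\in\mathcal B$ with $M_n(\hat\beta_n)=o_p(n^{-1/2})$ satisfies*
$$n^{1/2}(\hat\beta_n-\beta_0)=\Gamma_1^{-1}n^{-1/2}\sum_{i=1}^nV_i+o_p(1)\ \xrightarrow{d}\ N(0,\Gamma_1^{-1}V\Gamma_1^{-1}),$$
*where*
$$V_i=-(1-\tau)Z_i\int_0^{Z_i'\beta_0}\frac{dW_i^T}{H_i},\qquad V=(1-\tau)^2E\bigg[ZZ'\int_0^{Z'\beta_0}\frac{f_0(s|X)\,ds}{S_0(s|X)^2\,G_0(s|X)}\bigg].$$

In particular, Theorem 2 covers minimizers of $\|M_n\|$ and all bandwidths $h\asymp n^{-v}$ with $1/4<v<1/2$.

**Remark 1 (The published covariance).** Let $\psi_i^T$ and $\psi_i^C$ be the integrals of $dW_i^T/H_i$ and $dW_i^C/H_i$ over $[0,Z_i'\beta_0]$. Then $\psi_i^C$ is the term $\psi$ in LT's Lemma A.3. Let $m_i$ be the $i$th summand of (2) at $\beta_0$, with $G_i$ in place of $\hat G_i$. Direct integration gives
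$$\frac{I(Y_i>t)}{H_i(t)}=1-\int_0^t\frac{dW_i^T+dW_i^C}{H_i}.$$
Hence $m_i=-(1-\tau)Z_i(\psi_i^T+\psi_i^C)$ almost surely, and
$$V_i=m_i+(1-\tau)Z_i\psi_i^C.$$
LT print $m_i-(1-\tau)f_X(X_i)Z_i\psi_i^C$ instead, because their representation of $\hat G-G_0$ omits a factor $-1/f_X$. By (3), their matrix exceeds $V$ by
$$(1-\tau)^2E\bigg[ZZ'\{1+f_X(X)\}^2\int_0^{Z'\beta_0}\frac{\lambda(s|X)}{H_0(s|X)}\,ds\bigg].$$
This is nonzero whenever $P(C<Z'\beta_0)>0$. In that case the printed covariance is incorrect, and Theorem 2 is the corrected statement.

**Example 1.** Let $X$ be uniform on $[0,1]$, and let $T$ and $C^*$ be standard exponential, all independent. Take $C=\min(C^*,2)$, $\tau=1/2$, and a small disc around $\beta_0=(\log2,0)'$ as $\mathcal B$. With $\Sigma=EZZ'$, we have $\Gamma_1=\Sigma/2$ and $V=3\Sigma/8$. The limiting covariance is $1.5\,\Sigma^{-1}$, whereas the printed formula gives $7.5\,\Sigma^{-1}$.

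## 4. Conclusion

The limit law of the Leng–Tong estimator follows from one martingale identity, two kernel moment bounds and monotonicity. The estimated censoring distribution never has to be placed in a function class. This also avoids a difficulty in LT's argument: their class consists of survival functions with bounded densities, so it does not contain the step function $\hat G$. Like LT's theorem, ours concerns one covariate and approximate roots of (2). We have not studied the convergence of their iterative algorithm or the validity of the bootstrap.

## Appendix

We begin with three reductions.

1. An affine change of $X$ rescales $h$, reparametrizes $\beta$ and multiplies $M_n$ by a fixed invertible matrix. We may therefore take $\mathcal X=[0,1]$, so that both coordinates of $Z$ are nonnegative.
2. Adding one to every $T_i$ and $C_i$ that is at least $\mathcal T$ does not change $M_n$ on $\mathcal B$. We may therefore assume that there are no atoms in $[0,\mathcal T]$, and so no ties there.
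3. Let $t_\beta(x)$ be the point of $[0,\mathcal T]$ nearest to $z'\beta$, and put $t_i=t_\beta(X_i)$. Replacing $z'\beta$ by $t_\beta(x)$ changes neither $M_n$ nor $\mu$ on $\mathcal B$, and extends both to $\mathbb R^2$.

From now on, $s\in[0,\mathcal T]$ and $n$ is large. Constants in $\lesssim$ and $O(\cdot)$ do not depend on $n,\beta,s,i,j$. Put
$$\epsilon_n=h^2+\frac1{nh},\qquad p(s,x)=f_X(x)H_0(s|x),\qquad \rho_i=\frac{G_i}{\hat G_i},\qquad w_{ij}=\frac{K_{ij}}{R_i-K_{ij}},$$
with $p=0$ for $x\notin[0,1]$. Note that $K_{ij}\lesssim1/(nh)$ and $(h/n)^{1/2}\le\epsilon_n\lesssim h$. By C2–C4, $p$ is bounded away from zero on $[0,1]$, the hazards are bounded, and $\lambda$ has two bounded derivatives in $x$.

For $c>0$, let $J(s)$ be the indicator of the event
$$R_i(s)\ge c\quad\text{and}\quad\sum_j(K_{ij}+K_{ji})\le1/c\qquad\text{for all }i.$$
The process $J$ is nonincreasing and predictable. Write $\Omega_n=\{J(\mathcal T)=1\}$.

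**Lemma A.1.** *For sufficiently small $c$:*

*(a) $P(\Omega_n)\to1$.*

*(b) $1/\hat G_i(s)\le L:=2/c^2$ whenever $J(s)=1$.*

*(c) $E[J(t)\{\rho_i(t)-1\}^2]\lesssim\epsilon_n$ for every $t\in[0,\mathcal T]$, which may depend on the covariates.*

*Proof.* (a) Condition on $X_i=x$. Apart from diagonal terms of order $1/(nh)$, both $R_i(\mathcal T)$ and $\sum_j(K_{ij}+K_{ji})$ are sums of independent terms of size $O(1/(nh))$. Their means are bounded and their variances are $O(1/(nh))$. The first mean is
$$\int K(u)\,p(\mathcal T,x-hu)\,du+O(1/(nh)).$$
It is bounded away from zero, even near the endpoints, because $K$ has mass on both sides of the origin. By Bernstein's inequality, a deviation of fixed size has probability at most $2e^{-c'nh}$ for some $c'>0$. Now sum over $i$.

(b) Including the uncensored observations in the product defining $\hat G_i(s-)$ makes it smaller, and makes it telescope. Thus $\hat G_i(s-)\ge R_i(s)/R_i(0)\ge c^2$. A jump at $s$ costs only a factor $1-O(1/(nh))$.

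(c) When subject $j$ is censored, $1/\hat G_i$ is multiplied by $1+w_{ij}$. Therefore, as long as $J=1$,
$$d\rho_i=\rho_i(s-)\,dD_i,\qquad dD_i:=\sum_jw_{ij}\,dN_j^C-\lambda_i\,ds=\sum_jw_{ij}\,dW_j^C+b_i\,ds. \tag{A.1}$$
Since $w_{ij}=K_{ij}\{1/R_i+O(1/(nh))\}$, the drift is
$$b_i=\sum_jw_{ij}I_j\lambda_j-\lambda_i=\frac1{R_i}\sum_jK_{ij}I_j(\lambda_j-\lambda_i)+O\Big(\frac1{nh}\Big). \tag{A.2}$$
Hence $|b_i|\lesssim h+1/(nh)$, while $\sum_jw_{ij}^2\lesssim1/(nh)$ and $\rho_i\le L$. Integrate (A.1) against $J(s)I(s\le t)$ and apply (3). $\square$

The next lemma turns an approximation at each $\beta$ into a uniform one. In its hypothesis, the supremum is outside the expectation.

**Lemma A.2.** *Let $n^{-1/2}\le r_n\to0$. Let $\zeta_i(\beta)$ be i.i.d., uniformly bounded random functions with mean $\mu(\beta)$ that are almost surely continuous at $\beta_0$. Suppose that*
$$\sup_\beta E\Big[1_{\Omega_n}\Big\|M_n(\beta)-\frac1n\sum_i\zeta_i(\beta)\Big\|\Big]=o(r_n). \tag{A.3}$$
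*Then $M_n(\beta_0)=O_p(r_n)$ and*
$$\sup_\beta\frac{\|M_n(\beta)-M_n(\beta_0)-\mu(\beta)\|}{r_n+\|\beta-\beta_0\|}=o_p(1). \tag{A.4}$$
*Moreover, every random $\hat\beta_n\in\mathcal B$ satisfies $\|\hat\beta_n-\beta_0\|=O_p(r_n+\|M_n(\hat\beta_n)\|)$.*

*Proof.* The first claim follows from (A.3) and Chebyshev's inequality.

*Monotone functions.* Let $A_n$ be a real random function that is nondecreasing in each coordinate of $\beta$ on $\Omega_n$. Suppose it is approximated as in (A.3) by an average of i.i.d. bounded terms $\eta_i$, almost surely continuous at $\beta_0$, whose mean $a$ has Lipschitz constant $\ell$. Put
$$\Delta_n(u)=1_{\Omega_n}r_n^{-1}\{(A_n-a)(\beta_0+r_nu)-(A_n-a)(\beta_0)\}.$$
Since $r_n\ge n^{-1/2}$, we have, uniformly in $u$,
$$E|\Delta_n(u)|\le o(1)+\big[E\{\eta_1(\beta_0+r_nu)-\eta_1(\beta_0)\}^2\big]^{1/2}.$$
So $E|\Delta_n(u)|$ is bounded in $(n,u)$ and tends to zero for each $u$.

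Fix an integer $m\ge1$, and let $\mathcal N$ be the grid of mesh $1/m$ in $[-1,1]^2$. Given $u$, let $k\ge0$ be the least integer with $\|u\|\le2^k$, so that $2^k\le2(1+\|u\|)$. The point $u$ lies in a square of side $2^k/m$ with corners in $2^k\mathcal N$. Comparing $A_n$ with its values at the lowest and highest corners gives
$$\sup_u\frac{|\Delta_n(u)|}{1+\|u\|}\le\frac{4\ell}{m}+2\sum_{k\ge0}\sum_{y\in\mathcal N}2^{-k}|\Delta_n(2^ky)|.$$
The expectation of the double sum tends to zero by dominated convergence. As $m$ is arbitrary, the left side is $o_p(1)$.

*Proof of (A.4).* Let $P_n(\beta)=n^{-1}\sum_iZ_iI(Y_i\ge t_i)$. On $\Omega_n$, the function
$$t\mapsto I(Y_i\ge t)\{1/\hat G_i(t)-L\}$$
is nonpositive and nondecreasing up to $Y_i$, and zero afterwards. It is therefore nondecreasing on $[0,\mathcal T]$. Since $Z_i\ge0$, each component of $M_n-LP_n$ and of $-LP_n$ is nondecreasing in each coordinate of $\beta$. The function $P_n$ is itself an average of the required kind, and both $\mu$ and $EP_n$ are Lipschitz by C4. Apply the preceding step to $M_n-LP_n$ and to $-LP_n$, and subtract.

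*The rate.* For a unit vector $\theta$, the function $r\mapsto-\theta'\mu(\beta_0+r\theta)$ is nondecreasing, because $F_0(\cdot|x)$ is. By C7, it is at least a positive multiple of $r$ for small $r\ge0$, uniformly in $\theta$. As $\mathcal B$ is bounded, $\|\beta-\beta_0\|\lesssim\|\mu(\beta)\|$ on $\mathcal B$. Thus (A.4) gives
$$\|\hat\beta_n-\beta_0\|\lesssim\|M_n(\hat\beta_n)\|+O_p(r_n)+o_p(1)\|\hat\beta_n-\beta_0\|,$$
which proves the last claim. $\square$

### A.1. Proof of Theorem 1

Take $\zeta_i(\beta)=Z_i\{I(Y_i\ge t_i)/G_i(t_i)-(1-\tau)\}$. On $\Omega_n$, this differs from the $i$th summand of $M_n$ by $O(|\rho_i(t_i)-1|)$. By Lemma A.1(c), the left side of (A.3) is $O(\epsilon_n^{1/2})$. Apply Lemma A.2 with $r_n=\epsilon_n^{1/4}$. $\square$

**Remark 2.** The same proof gives consistency for $d$ covariates whose density is bounded above and below on a box, with a product kernel. Replace $nh$ by $nh^d$ and $\mathbb R^2$ by $\mathbb R^{d+1}$ in Lemmas A.1 and A.2, and replace C5 by $h\to0$ and $nh^d/\log n\to\infty$.

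### A.2. Proof of Theorem 2

We need two moment bounds, each at a fixed time $s$.

**Lemma A.3.** *Let $\varphi$ be a function on $[0,1]$ whose supremum norm and total variation are $O(1)$. Then*
$$E\Big|\sum_jK_{ij}I_j\varphi(X_j)-p(s,X_i)\varphi(X_i)\Big|^2\lesssim h, \tag{A.5}$$
*and the same holds with $K_{ji}$ in place of $K_{ij}$. Also,*
$$E\Big|\sum_jK_{ij}I_j(\lambda_j-\lambda_i)\Big|\lesssim\epsilon_n. \tag{A.6}$$

*Proof.* We use the elementary bound
$$\int|q(x-hu)-q(x)|\,dx\le h|u|\,\mathrm{TV}(q), \tag{A.7}$$
where $\mathrm{TV}$ denotes total variation on $\mathbb R$. Condition on $X_i=x$.

The sum in (A.5) has variance $O(1/(nh))$ and mean $\int K(u)q(x\mp hu)\,du+O(1/(nh))$. Here $q=p(s,\cdot)\varphi$, extended by zero, and the plus sign corresponds to $K_{ji}$. Since $q$ is bounded, (A.7) shows that the integrated squared bias is $O(h)$.

The sum in (A.6) has variance $O(h/n)$, because $\lambda_j-\lambda_i=O(h)$ whenever $K_{ij}\ne0$. By Taylor's formula and $\int uK(u)\,du=0$, its mean is
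$$-h\,\partial_x\lambda(s|x)\int uK(u)\{p(s,x-hu)-p(s,x)\}\,du+O(\epsilon_n).$$
By (A.7), the absolute value of this mean has integral $O(\epsilon_n)$ over $[0,1]$. $\square$

The main step is the following linearization. Define
$$\xi_i(\beta)=Z_i\Big[S_i(t_i)\Big\{1-\int_0^{t_i}\frac{dW_i^T}{H_i}\Big\}-(1-\tau)\Big].$$

**Lemma A.4.** $\displaystyle\sup_\beta E\Big[1_{\Omega_n}\Big\|M_n(\beta)-\frac1n\sum_i\xi_i(\beta)\Big\|\Big]\lesssim\epsilon_n.$

*Proof.* Fix $\beta$, and put
$$Q_i(t)=\frac{I(Y_i>t)}{S_i(t)\hat G_i(t)}.$$
Almost surely, the $i$th summand of $M_n$ is $Z_i\{S_i(t_i)Q_i(t_i)-(1-\tau)\}$. On $\Omega_n$, we have $Q_i(0)=1$ and
$$dQ_i=Q_i(s-)\{dD_i-dW_i^T-dW_i^C-w_{ii}\,dN_i^C\}. \tag{A.8}$$
Indeed, both sides say that $Q_i$ grows at rate $\alpha_i$ between jumps, is multiplied by $1+w_{ij}$ when a subject $j\ne i$ is censored, and drops to zero at $Y_i$.

Let
$$\phi(s,x)=z\,S_0(t_\beta(x)|x)\,\frac{I\{s\le t_\beta(x)\}}{H_0(s|x)},$$
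and write $\rho_i^-=\rho_i(s-)$. Then $Z_iS_i(t_i)I(s\le t_i)Q_i(s-)=\phi_iI_i\rho_i^-$. Integrate (A.8), insert (A.1) and collect the coefficients of each martingale. This gives the exact identity
$$
\begin{aligned}
nM_n(\beta)-\sum_i\xi_i(\beta)
={}&\sum_j\int\phi_j(1-\rho_j^-)\,dW_j^T+\sum_j\int\kappa_j\,dW_j^C\\
&+\sum_i\int\phi_iI_i\rho_i^-\,(b_i\,ds-w_{ii}\,dN_i^C),
\end{aligned}\tag{A.9}
$$
where the integrals are over $[0,\mathcal T]$ and
$$\kappa_j=\sum_iw_{ij}I_i\phi_i\rho_i^--\phi_j\rho_j^-.$$
Multiplying every integrand by $J(s)$ changes nothing on $\Omega_n$, and makes the integrands bounded and predictable. We bound the three terms after doing so.

By (A.2), (A.6) and $w_{ii}\lesssim1/(nh)$, the last term has $L^1$ norm $O(n\epsilon_n)$.

For the two martingale terms, put $p_i=p(s,X_i)$ and
$$e_i=|\rho_i^--1|+|R_i-p_i|+\frac1{nh}.$$
Lemma A.1(c) and (A.5) with $\varphi=1$ give $E(Je_i^2)\lesssim h$. The integrand of $dW_j^T$ is $O(e_j)$. When $J=1$, we have $w_{ij}\rho_i^-=K_{ij}\{1/p_i+O(e_i)\}$, and so
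$$\|\kappa_j\|\lesssim\Big\|\sum_iK_{ij}I_i\frac{\phi_i}{p_i}-\phi_j\Big\|+\sum_iK_{ij}e_i+e_j. \tag{A.10}$$

The function $t_\beta$ is monotone with values in $[0,\mathcal T]$, and $S_0$ and $H_0$ are Lipschitz in both arguments. Hence, by C2, the components of $\phi(s,\cdot)/p(s,\cdot)$ have supremum norm and total variation bounded uniformly in $s$ and $\beta$. By (A.5), the first term of (A.10) has mean square $O(h)$. For the second term, the row and column sums of $(K_{ij})$ are at most $1/c$ when $J=1$. The Cauchy–Schwarz inequality then gives
$$\sum_j\Big(\sum_iK_{ij}e_i\Big)^2\le c^{-2}\sum_ie_i^2.$$
It follows that $\sum_jE(J\|\kappa_j\|^2)\lesssim nh$.

By (3), both martingale terms in (A.9) have $L^2$ norm $O((nh)^{1/2})$, and $(nh)^{1/2}\le n\epsilon_n$. Divide by $n$. $\square$

*Proof of Theorem 2.* The $\xi_i$ are i.i.d., uniformly bounded and almost surely continuous at $\beta_0$. They have mean $\mu$, and $\xi_i(\beta_0)=V_i$. The bandwidth conditions give $\epsilon_n=o(n^{-1/2})$. By Lemma A.4,
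$$M_n(\beta_0)=\frac1n\sum_iV_i+o_p(n^{-1/2}),$$
and Lemma A.2 applies with $\zeta_i=\xi_i$ and $r_n=n^{-1/2}$. By (A.4) and C7, every random sequence $\beta_n=\beta_0+O_p(n^{-1/2})$ satisfies
$$M_n(\beta_n)=\frac1n\sum_iV_i-\Gamma_1(\beta_n-\beta_0)+o_p(n^{-1/2}). \tag{A.11}$$

The choice $\beta_n=\beta_0+\Gamma_1^{-1}n^{-1}\sum_iV_i$ lies in $\mathcal B$ with probability tending to one. So (A.11) shows that $\inf_{\mathcal B}\|M_n\|=o_p(n^{-1/2})$.

Now let $\hat\beta_n\in\mathcal B$ satisfy $M_n(\hat\beta_n)=o_p(n^{-1/2})$. Lemma A.2 gives $\hat\beta_n-\beta_0=O_p(n^{-1/2})$, and (A.11) gives the stated expansion. Finally, the $V_i$ are i.i.d. with mean zero, and their covariance is $V$ by (3). The central limit theorem completes the proof. $\square$
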